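\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\e{{\varepsilon}}
\def\HH{{\mathcal H}}
\def\DD{{\mathcal D}}
\def\YY{{\mathcal Y}}
\def\ZZ{{\mathcal Z}}
\def\TT{{\mathcal T}}
\def\RR{{\mathcal R}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\JJ{{\mathcal J}}
\def\NN{{\mathcal N}}
\def\hat{\widehat}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}{Convention}

\begin{document}

\title[The full von K\'arm\'an system]{On scattering for the full von K\'arm\'an system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full von K\'arm\'an system for an infinite isotropic plate, with in-plane inertia and without damping or rotational inertia. This is a quadratic wave-Schr\"odinger system in two dimensions, with circles of space-time resonances on which the interaction does not vanish. We prove that every smooth and localized in-plane motion, of any size, is stable under small localized transverse perturbations with zero total momentum. The solution is global, its Sobolev norms stay bounded, and it scatters at an algebraic rate.
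\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and main result}
The in-plane displacement $u:\R\times\R^2\to\R^2$ and the deflection $w:\R\times\R^2\to\R$ of a thin elastic plate are modeled by the full von K\'arm\'an system
\begin{equation}\label{vK}
\left\{
\begin{array}{l}
\partial_t^2u=\dv\Sigma\\[4pt]
\partial_t^2w+\Delta^2w=\dv(\Sigma\nabla w).
\end{array}\right.
\end{equation}
The strain and the stress are
\[
E=\tfrac12\big(\nabla u+\nabla u^{T}+\nabla w\otimes\nabla w\big),\qquad
\Sigma=\mathcal CE:=\lambda(\operatorname{tr}E)I+2\mu E,
\]
where $\mu>0$ and $\lambda+\mu>0$. The linearization at zero is
\begin{equation}\label{lin}
\partial_t^2u=\mu\Delta u+(\lambda+\mu)\nabla\dv u,\qquad \partial_t^2w+\Delta^2w=0 .
\end{equation}
Every solution of \eqref{lin} with $w=0$ also solves \eqref{vK}. Our result describes the solutions near these planar motions. Set
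\[
\|(u,w)(t)\|_{\mathcal E}:=\|(\nabla u,\partial_tu,\partial_tw)(t)\|_{H^{N-1}}+\|\nabla w(t)\|_{H^N}.
\]

\begin{theorem}\label{main}
There exist $N_0$ and $\nu>0$ with the following property. For every integer $N\ge N_0$ and every $M>0$ there is $\e_0>0$ such that, if the data $(u_0,u_1,w_0,w_1)=(u,\partial_tu,w,\partial_tw)(0)$ satisfy
\begin{gather}
\label{data1}\|\langle x\rangle^{N+5}(u_0,u_1)\|_{H^{N+5}}\le M,\\
\label{data2}\e:=\|\langle x\rangle^{N+5}(w_0,w_1)\|_{H^{N+5}}\le\e_0,\qquad \int_{\R^2}w_1\,dx=0,
\end{gather}
then \eqref{vK} has a unique global solution which is continuous in $\mathcal E$. If $u_*$ is the linear elastic wave with data $(u_0,u_1)$, then for all $t\in\R$
\begin{equation}\label{bounds}
\|(u-u_*,w)(t)\|_{\mathcal E}\lesssim\e,\quad
\|(\nabla w,\partial_tw)(t)\|_{L^\infty}\lesssim\e\langle t\rangle^{-\nu},\quad
\|(\nabla u,\partial_tu)(t)\|_{L^\infty}\lesssim\langle t\rangle^{-\nu}.
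\end{equation}
Furthermore, there are solutions $(u^\pm,w^\pm)$ of \eqref{lin} such that
\begin{equation}\label{scat}
\|(u-u^\pm,w-w^\pm)(t)\|_{\mathcal E}\lesssim\e\langle t\rangle^{-\nu},\qquad \pm t\ge0 .
\end{equation}
The number $\e_0$ and the implicit constants depend only on $N,M,\lambda,\mu$.
\end{theorem}

No symmetry of the data is assumed, and no ratio of the two elastic wave speeds is excluded. The integral in \eqref{data2} is the total transverse momentum. When it is not zero, $\|\nabla w(t)\|_{L^2}$ is unbounded already for \eqref{lin}. The exponent $\nu$ is small, and we do not obtain sharp decay rates.

\subsection{Motivation and previous results}

\subsubsection{The von K\'arm\'an system}
We refer to \cite{LL,CL} for the modeling and the mathematical theory of von K\'arm\'an plates. The word ``full'' means that the in-plane acceleration is retained. When a rotational inertia term is added to the equation for $w$, global well-posedness is known from the works of Puel and Tucsnak \cite{PT}, Lasiecka \cite{La1} and Koch and Lasiecka \cite{KL} on bounded domains, and of Tataru and Tucsnak \cite{TT} on the plane. For uniqueness without that term, see Sedenko \cite{Se}.

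The results on long time behavior that we know of rely on dissipation, for instance boundary feedback \cite{La2} or heat conduction \cite{LMM}. For the conservative system the only source of decay is dispersion. To our knowledge, neither scattering nor uniform bounds above the energy level were known for \eqref{vK}, even when all of the data are small.

\subsubsection{Wave-Schr\"odinger systems; resonances}
In suitable variables \eqref{vK} is a relative of the Zakharov system. In three dimensions, small solutions of that system scatter; see Hani, Pusateri and Shatah \cite{HPS} and Guo, Lee, Nakanishi and Wang \cite{GLNW}. In two dimensions waves decay only like $t^{-1/2}$, and the wave operators of Ginibre and Velo \cite{GV} require the asymptotic wave to vanish. See \cite{DGL} for the two-dimensional Klein-Gordon-Zakharov system.

The plate has a further difficulty. Since $w$ is real, the coupling is not gauge invariant, and there are space-time resonances, in the sense of \cite{GMS,GNT}, at nonzero frequencies. Let $c$ be an elastic wave speed.
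\begin{itemize}
\item[(R1)] Two flexural waves of wave number $c$ generate an in-plane wave of wave number $2c$.
\item[(R2)] A flexural wave of wave number $c/2$ travels together with an in-plane wave of wave number $c(1\pm2^{-1/2})$, and they generate a flexural wave.
\end{itemize}
For pressure waves, the interaction does not vanish at (R1) or (R2). As in the Zakharov system, there is also a degenerate resonance between flexural waves of speed $c$ and very long in-plane waves. You \cite{You} recently treated a resonance like (R1) for a scalar beam equation in three dimensions.

\subsubsection{Techniques}
We work in Bourgain's spaces \cite{Bo} on dyadic time intervals. The basic estimate is an $L^2$ convolution bound, in the spirit of the local theory in \cite{BHHT}. At low in-plane frequencies we use the observation of \cite{HPS} and of Beck, Pusateri, Sosoe and Wong \cite{BPSW} that a positive power of $|\nabla|$ in the source of the wave equation is a null structure. Here it compensates for the small relative velocity of two flexural waves.

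The separation of the inputs and the outputs of resonances goes back to Germain \cite{Ge}. It was combined with the rotation vector field in two dimensions in \cite{DIP,DIPP}. From \cite{DIPP} we also take the idea of closing the highest order estimate by an $L^2$ bound for an oscillatory integral operator on the resonant set.

\section{Preliminary setup}
By time reversal it suffices to consider $t\ge0$. Let
\[
\Lambda=|\nabla|,\quad \RR_1=\Lambda^{-1}\nabla,\quad \RR_2=\Lambda^{-1}\nabla^\perp,\quad c_1=\sqrt{\lambda+2\mu},\quad c_2=\sqrt\mu,
\]
and define
\[
z=\Lambda w+i\Lambda^{-1}\partial_tw,\qquad
b_j=\Lambda^{1/2}\RR_j\cdot u+ic_j^{-1}\Lambda^{-1/2}\RR_j\cdot\partial_tu,\quad j=1,2.
\]
Then $\nabla w=\RR_1\operatorname{Re}z$ and $\nabla u=-\sum_j(\RR_1\otimes\RR_j)\Lambda^{1/2}\operatorname{Re}b_j$, and \eqref{vK} is equivalent to
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
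(\partial_t+i\Lambda^2)z=i\RR_1\cdot(\Sigma\nabla w)\\[4pt]
(\partial_t+ic_j\Lambda)b_j=\frac{i}{2c_j}\Lambda^{1/2}(\RR_j\otimes\RR_1):\mathcal C(\nabla w\otimes\nabla w).
\end{array}\right.
\end{equation}
We write this as $(\partial_t+iH)U=\NN(U)$, with $U=(z,b_1,b_2)$ and $H=\operatorname{diag}(\Lambda^2,c_1\Lambda,c_2\Lambda)$. Superscripts $z$ and $b$ denote components, and on a single component $H$ denotes the corresponding entry. We call $e^{itH}U$ the profile of $U$. A \emph{free wave} is a function with constant profile. It is \emph{$R$-localized} if the profile is supported in $|x|\le2R$.

Let $m$ stand for a polynomial in the Riesz transforms, which may change at each occurrence, and let $f^+=f$, $f^-=\bar f$. Then $\NN$ is a finite sum of terms
\begin{align}
\label{B1}&m\big[(\Lambda^{1/2}mb_j^\pm)(mz^\pm)\big]&&\text{in the equation for }z,\\
\label{B2}&\Lambda^{1/2}m\big[(mz^\pm)(mz^\pm)\big]&&\text{in the equation for }b_j,\\
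\label{C}&m\big[(mz^\pm)(mz^\pm)(mz^\pm)\big]&&\text{in the equation for }z,
\end{align}
with independent signs. We regard \eqref{B1} and \eqref{B2} as real-bilinear maps $B$, and \eqref{C} as a real-trilinear map $\mathsf C$. Our estimates use nothing else about $\NN$.

\subsection{Norms and a priori bounds}
Section \ref{sectri} provides absolute constants $n_0\ge3$ and $\theta\in(0,10^{-3}]$. We set
\[
\delta=10^{-4}\theta,\qquad\nu=\theta\delta,\qquad0<\eta\ll\nu,\qquad\beta=\tfrac12+\eta,\qquad N\ge N_0:=1000\,n_0 .
\]
Constants $C$ in exponents are absolute. Fix a smooth nonincreasing function $\varphi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $P_{\le K}=\varphi(\Lambda/K)$, $P_{>K}=1-P_{\le K}$ and $P_K=P_{\le K}-P_{\le K/2}$. On the component $b_j$, let $\Pi$ be a smooth radial multiplier equal to $1$ for $\big||\xi|-c_j\big|\le3c_j/4$ and supported in $\big||\xi|-c_j\big|\le7c_j/8$. It retains the in-plane inputs of (R2) and removes the output of (R1).

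Let $\Gamma=(\partial_1,\partial_2,x_1\partial_2-x_2\partial_1)$ and $\|f\|_{\HH^n}^2=\sum_{|a|\le n}\|\Gamma^af\|_{L^2}^2$. If $\hat f$ is expanded in angular modes $e^{i\ell\vartheta}$, this norm is equivalent to the $L^2$ norm with weight $(\langle\xi\rangle+|\ell|)^n$. The fields $\Gamma$ commute with $H$, and the Leibniz rule preserves the classes \eqref{B1}--\eqref{C}. With $E_h=e^{ih\cdot x}$, we measure data by
\[
\|f\|_{\DD}=\|f\|_{\HH^N}+\sup_{h\ne0}|h|^{-1/4}\|(E_h-1)f\|_{L^2}.
\]

The letters $S,T$ denote dyadic numbers $\ge1$. Put $I_1=[0,2]$ and $\chi_1=\varphi$. For $T\ge2$ put $I_T=[T/2,2T]$ and $\chi_T(t)=\varphi(t/T)-\varphi(2t/T)$. Define
\[
\|U\|_{X_T^n}=\|e^{iTsH}U(Ts)\|_{H_s^\beta(T^{-1}I_T;\HH^n)},\qquad
\|G\|_{Y_T^n}=T\|e^{iTsH}G(Ts)\|_{H_s^{\beta-1}(T^{-1}I_T;\HH^n)},
\]
omitting $n$ when it is zero, and
\[
F_T[G]=\int_0^\infty\chi_T(t)e^{itH}G(t)\,dt .
\]
The one-dimensional Sobolev embeddings give $\sup_{I_T}\|U\|_{\HH^n}\lesssim\|U\|_{X^n_T}$ and
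\begin{equation}\label{Yemb}
\|F_T[G]\|_{L^2}\lesssim\|G\|_{Y_T}\lesssim T^\eta\|G\|_{L^{1/(1-\eta)}(I_T;L^2)}\lesssim T\|G\|_{L^\infty(I_T;L^2)}.
\end{equation}
For $t_0\in I_T$ we have the usual Duhamel estimate
\begin{equation}\label{duh}
\|U-e^{-i(t-t_0)H}U(t_0)\|_{X_T^n}\lesssim\|(\partial_t+iH)U\|_{Y_T^n}.
\end{equation}
Since $\beta>1/2$, an element of $X_T$ is an absolutely convergent superposition of free waves multiplied by factors $e^{it\tau}$. In particular it obeys the Strichartz estimates; see \cite[Section 2.6]{Tao}.

Our main norms are
\begin{equation}\label{norm}
\begin{split}
\|G\|_{\YY_T}={}&T^\nu\|G\|_{Y_T^N}+T^{10\delta}\|G\|_{Y_T}+T^{11\delta}\|F_T[G^z]\|_{L^2}+T^{13\delta}\|\Pi F_T[G^b]\|_{L^2}\\
&+\sup_{0<|h|\le T^{-1-\delta}}\frac{\|(E_h-1)G\|_{Y_T}}{(T^{1+\delta}|h|)^{1/4}}
+T^{-\delta/4}\big\|\big(\hat{G^z},|\xi|^{-1/2}\hat{G^b}\big)\big\|_{L^\infty(I_T;L^2\cap L^\infty)},
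\end{split}
\end{equation}
and
\[
\|G\|_{\YY}=\sup_T\|G\|_{\YY_T},\qquad\|U\|_{\ZZ}=\|U(0)\|_{\DD}+\|(\partial_t+iH)U\|_{\YY}.
\]
Theorem \ref{main} will follow from the next estimate.

\begin{proposition}\label{promain}
For all terms \eqref{B1}--\eqref{C} and all $T$,
\[
\|B(U,U')\|_{\YY_T}\lesssim T^{-\nu}\|U\|_{\ZZ}\|U'\|_{\ZZ},\qquad
\|\mathsf C(U,U',U'')\|_{\YY_T}\lesssim T^{-\nu}\|U\|_{\ZZ}\|U'\|_{\ZZ}\|U''\|_{\ZZ}.
\]
\end{proposition}

We first record what a bound in $\ZZ$ implies. Averaging $|e^{ih\cdot x}-1|^2$ over $|h|\le1/R$ gives
\begin{equation}\label{tail}
\|f\|_{L^2(|x|\ge R)}\lesssim\sup_{|h|\le1/R}\|(E_h-1)f\|_{L^2}.
\end{equation}
Splitting $f$ at $|x|=1/K$ and using Bernstein's inequality on the inner part, we deduce $\|P_{\le K}f\|_{L^2}\lesssim K^{1/4}\|f\|_{\DD}$. Let $q_h(\xi)=\min(1,|h|/|\xi|)$. For $|h|\le1$ we then have
\begin{gather}
\label{qh}|m(\xi-h)-m(\xi)|\lesssim q_h(\xi),\quad
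\|q_h\hat f\|_{L^2}\lesssim|h|^{1/4}\|f\|_{\DD},\quad
\|q_h\hat f\|_{L^2}\lesssim|h|^{1-\delta/4}\|\hat f\|_{L^2\cap L^\infty},\\
\label{comm}\|[H,E_h]f\|_{L^2}\lesssim|h|\|f\|_{H^1},\qquad\|[e^{itH},E_h]f\|_{L^2}\lesssim|t||h|\|f\|_{H^1}.
\end{gather}
We also note that
\begin{equation}\label{hT}
T^{1+\delta/4}|h|^{1-\delta/4}\le(T^{1+\delta}|h|)^{1/4}\qquad\text{if }|h|\le T^{-1-\delta}.
\end{equation}

\begin{lemma}\label{lemstruct}
Let $\|U\|_{\ZZ}\le1$. Then $\|U\|_{X_T^N}\lesssim1$ and
\begin{equation}\label{Eh}
\|(E_h-1)U\|_{X_T}+\|q_h(D)z\|_{X_T}\lesssim(T^{1+\delta}|h|)^{1/4},\qquad|h|\le T^{-1-\delta}.
\end{equation}
For large $T$ we can write $U=e^{-itH}g+U_T$ on $I_T$, where $g$ does not depend on $t$, and
\begin{equation}\label{cur}
\|g\|_{\HH^N}\lesssim1,\qquad\|U_T\|_{X_T}\lesssim T^{-10\delta},\qquad\|P_{\le T^{-0.4}}g^b\|_{L^2}\lesssim T^{-5.9\delta}.
\end{equation}
Moreover, with $\delta'=0.999\,\delta$ and $1\le R\le T^{0.9}$,
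\begin{equation}\label{tails}
\|g^z\|_{L^2(|x|\ge R)}\lesssim R^{-11\delta'},\quad
\|g^b\|_{L^2(|x|\ge R)}\lesssim R^{-10\delta'},\quad
\|\Pi g^b\|_{L^2(|x|\ge R)}\lesssim R^{-13\delta'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=(\partial_t+iH)U$. The bound in $X_T^N$ follows by summing \eqref{duh} over $S\le T$. The same summation proves \eqref{Eh}. Indeed, the source for $(E_h-1)U$ is $(E_h-1)G+i[H,E_h]U$, whose $Y_S$ norm is $\lesssim(S^{1+\delta}|h|)^{1/4}$. Also $\|q_h(D)G^z\|_{Y_S}\lesssim S^{1+\delta/4}|h|^{1-\delta/4}$, and \eqref{hT} applies.

Next set
\[
g_S=U(0)+\sum_{S'\le S}F_{S'}[G]=-\int S^{-1}\varphi'(t/S)e^{itH}U(t)\,dt .
\]
This is an average of the profile over $[S,2S]$. Take $g=g_{T/4}$. The first two bounds in \eqref{cur} follow from \eqref{duh}. For $S\le T/4$, the $L^2$ norms of $(g-g_S)^z$, $(g-g_S)^b$ and $\Pi(g-g_S)^b$ are $O(S^{-11\delta})$, $O(S^{-10\delta})$ and $O(S^{-13\delta})$.

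For large $R$ choose $S\sim R^{1-60\delta}$. By \eqref{tail}, \eqref{comm} and \eqref{Eh},
\[
\|g_S\|_{L^2(|x|\ge R/2)}\lesssim(S^{1+\delta}/R)^{1/4}\lesssim R^{-14\delta}.
\]
Since $\Pi$ has a Schwartz kernel, this proves \eqref{tails}. Finally, for $K=T^{-0.4}$ and $S\sim T^{0.59}$, the last term of \eqref{norm} gives
\[
\|P_{\le K}g_S^b\|_{L^2}\lesssim K^{1/4}+K^{3/2}S^{1+\delta/4}\lesssim T^{-0.009},
\]
while $\|g-g_S\|_{L^2}\lesssim T^{-5.9\delta}$.
\end{proof}

\subsection{Strategy of the proof}

\subsubsection{Highest order estimates}
If one input has a few angular derivatives, a quadratic term is bounded on $I_T$ at the $L^2$ level, up to a factor $T^{C\eta}$. If that input is also a well localized free wave, we gain a fixed power of $T$. By Lemma \ref{lemstruct}, every element of $\ZZ$ is such a wave plus a decaying remainder. This controls the highest derivatives and the spatial localization.

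\subsubsection{Decay estimates}
To recover the rates in \eqref{norm}, we show that an input matters only at distances $|x|\ge T^{0.49}$. Each input therefore contributes almost half of its own rate. With equal rates this would just fail, because of (R1) and (R2). For this reason we use three rates. The output of (R1) has the lowest one, and the in-plane inputs of (R2) have the highest. Away from these resonances, transversality forces one input to lie much farther out than $T^{1/2}$.

\subsection{Proof of Theorem \ref{main}}
We assume Proposition \ref{promain}. Near $\xi=0$, the Fourier transform of $U(0)$ and its angular derivatives are $O(|\xi|^{-1/2})$, and its gradient is $O(|\xi|^{-3/2})$. For the component $z$ this uses $\hat w_1(0)=0$. Hence \eqref{data1} and \eqref{data2} give
\[
\|z(0)\|_{\DD}\lesssim\e,\qquad\|b(0)\|_{\DD}+\|b(0)\|_{\HH^{N+2}}\lesssim M .
\]
Let $U_*=e^{-itH}(0,b(0))$, $Z=e^{-itH}(z(0),0)$ and $\JJ G=\int_0^te^{-i(t-s)H}G(s)\,ds$. We have $\NN(U_*+V)=\LL_0V+\NN(V)$, where $\LL_0V$ consists of the terms \eqref{B1} with in-plane input $U_*$. With $\LL=\LL_0\JJ$, the function $U=U_*+Z+\JJ G$ solves \eqref{sys} if
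\begin{equation}\label{fix}
(I-\LL)G=\LL_0Z+\NN(Z+\JJ G).
\end{equation}

We claim that $I-\LL$ is invertible on $\YY$. By Proposition \ref{promain}, there is $T_0=T_0(M)$ such that $\|\LL G\|_{\YY_T}\le\frac12\|G\|_{\YY}$ for $T>T_0$. For $|t|\le2T_0$, the operators $m$ and $e^{itH}$ are bounded on $\DD$ by \eqref{qh} and \eqref{comm}. So is multiplication by $\Lambda^{1/2}mU_*^\pm$, whose $\Gamma$-derivatives up to order $N$ are bounded. Thus on $[0,2T_0]$
\[
\|\LL G(t)\|_{\DD}+\|\hat{\LL G}(t)\|_{L^\infty}\lesssim_M\|\JJ G(t)\|_{\DD}\lesssim_M\min\Big(\|G\|_{\YY},\int_0^t\|G(s)\|_{\DD}\,ds\Big).
\]
The function $\LL G$ has only a $z$ component, so the supremum of the left side controls its $\YY_T$ norms for $T\le T_0$. Iterating, we obtain
\[
\|\LL^{n+1}\|\le\frac{C_M^{n+1}}{n!}+\frac12\|\LL^n\| .
\]
Therefore $\sum_n\|\LL^n\|\lesssim_M1$, which proves the claim.

For small $\e$, Proposition \ref{promain} and the contraction principle now give a solution of \eqref{fix} with $\|G\|_{\YY}\lesssim\e$. By \eqref{duh}, the profile converges in $\HH^N$ at the rate $\e\langle t\rangle^{-\nu}$. This proves \eqref{scat} and the first bound in \eqref{bounds}.

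For the pointwise bounds, apply Lemma \ref{lemstruct} to $U$ and to $U-U_*$, and split $g$ smoothly at $|x|\sim T^{0.1}$. The localized free wave contributes $O(T^{-0.4})$ times the $\ZZ$ norm. Here we use the $t^{-1/2}$ dispersive estimate for $b$, and the $L^{6/5}\to L^6$ estimate with Sobolev's embedding for $z$. By interpolation, the rest is $O(T^{-\delta/2})$ times the $\ZZ$ norm in $H^3$.

For uniqueness, let $(u',w')$ be a second solution with the same data, and denote differences by a tilde. The quantity
\[
e=\frac12\int|\partial_t\tilde u|^2+|\partial_t\tilde w|^2+|\Delta\tilde w|^2+\tilde w^2+\tilde\Sigma:\tilde E
\]
is nonnegative and satisfies
\[
\frac{de}{dt}=\int\partial_t\tilde w\,\big(\dv(\Sigma'\nabla\tilde w)+\tilde w\big)+\tilde\Sigma:(\nabla\tilde w\otimes\nabla\partial_tw')\lesssim e
\]
on bounded time intervals. Hence it vanishes. \qed

\section{Estimates for the quadratic interactions}\label{sectri}
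In this section we prove the following two propositions.

\begin{proposition}\label{probil}
Let $B$ be a term \eqref{B1} or \eqref{B2}. Let $V$ be either one of its inputs and $W$ the other one.
\begin{itemize}
\item[(a)] We have $\|B\|_{Y_T}\lesssim T^{C\eta}\|V\|_{X_T^{n_0}}\|W\|_{X_T}$.
\item[(b)] If $V$ is a $T^\theta$-localized free wave, then $\|B\|_{Y_T}\lesssim T^{-\theta/10}\|V\|_{X_T^{n_0}}\|W\|_{X_T}$.
\item[(c)] If $V$ is a $T^{0.49}$-localized free wave, then $\|B\|_{Y_T}\lesssim T^{-\theta/10}\|V\|_{X_T^{n_0}}\|W\|_{X_T^{n_0}}$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{profree}
Let $V,W$ be free waves whose profiles lie in the unit ball of $\HH^{n_0}$.
\begin{itemize}
\item[(a)] If $B$ is a term \eqref{B1} and the in-plane wave $V$ is $T^{0.59}$-localized, then
\[
\big\|F_T\big[B(P_{>T^{-0.4}}(1-\Pi)V,W)\big]\big\|_{L^2}\lesssim T^{-\theta/10}.
\]
\item[(b)] If $B$ is a term \eqref{B2} and $V,W$ are $T^{0.9}$-localized, then $\|\Pi F_T[B(V,W)]\|_{L^2}\lesssim T^{-\theta/10}$.
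\end{itemize}
\end{proposition}

For bounded $T$ all of these statements follow from Proposition \ref{probil}(a).

\subsection{Reduction to a fixed value of the phase}
Extend the inputs to $t\in\R$, keeping free waves free. Use duality, absorb the multipliers $m$ into the factors, and conjugate if necessary. We are led to the form
\[
\TT=\iint\chi(t/T)\,(\Lambda^{1/2}\psi_0)\psi_1\psi_2\,dx\,dt,\qquad
\psi_0=e^{ict\Lambda}g_0(t),\quad\psi_j=e^{-is_jt\Lambda^2}g_j(t).
\]
Here $c\in\{c_1,c_2\}$, $s_1,s_2\in\{\pm1\}$, and $\chi\in C_c^\infty$ is supported in $[1/4,4]$ if $T\ge2$. We denote by $\psi_p$ the factor that comes from $V$, and write $\{p,j,k\}=\{0,1,2\}$.

If $\psi_0$ has frequencies $\lesssim K$, Bernstein's inequality gives $|\TT|\lesssim TK^{3/2}$. This holds even if one of the functions $g_j(T\cdot)$ is only bounded in $L^2_{t,x}$. It justifies the following convention.

\begin{convention}
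The factor $\psi_0$ has dyadic frequency $K\ge T^{-3/4}$, since lower frequencies contribute $O(T^{-1/8})$. All frequencies are $\lesssim L$, where $L\ge1$. Each $g_j(T\cdot)$ is either a constant of size $O(1)$ in $L^2$, or has size $O(1)$ in $H^\beta(\R;L^2)$. The dual function actually lies only in $H^{1-\beta}$. By interpolation with the bound $TK^{3/2}$, this costs a factor $(TL)^{C\eta}$ in the final estimates.
\end{convention}

Fix a small constant $c_0>0$, depending on $c$, and let $\omega\ge c_0K$. Split each $g_j$ at the time frequency $\omega/4$. The high modulation part is $O(\omega^{-1/2})$ in $L^2_{t,x}$. A term that contains such a part is therefore bounded by
\begin{equation}\label{high}
(K/\omega)^{1/2}\|\psi\psi'\|_{L^2(\operatorname{supp}\chi(\cdot/T)\times\R^2)}\lesssim(K/\omega)^{1/2}(TL)^\eta,
\end{equation}
where $\psi,\psi'$ are the other two factors. For the last inequality, one of them is a Schr\"odinger factor. We place it in $L^2_tL^\infty_x$, using a Strichartz pair close to $(2,\infty)$ and the H\"older and Bernstein inequalities.

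The remaining \emph{low modulation} term is a superposition of the forms for three free waves, with an extra factor $e^{it\tau'}$, $|\tau'|\le3\omega/4$. Let $\xi_0+\xi_1+\xi_2=0$ be the frequencies, let $\rho_j=|\xi_j|$, and set
\[
\Phi=c\rho_0-s_1\rho_1^2-s_2\rho_2^2 .
\]
The time integral equals $T\hat\chi(-T(\Phi+\tau'))$. So the region $|\Phi|>\omega$ contributes $O_n(TL^{3/2}(T\omega)^{-n})$ for every $n$, which is negligible for all our choices of $\omega$. The rest is an integral over $|\tau|\le\omega$, against a measure of bounded mass, of
\begin{equation}\label{polar}
\TT_\tau=\sum_\pm\int\delta_0(\Phi-\tau)J(\rho)\int_0^{2\pi}\prod_{j=0}^2\rho_j^{1/2}\hat g_j\big(\rho_j,\vartheta\pm\alpha_j(\rho)\big)\,d\vartheta\,d\rho .
\end{equation}
Here $\delta_0$ is the Dirac mass, $\rho$ ranges over the side lengths of triangles, $\alpha_j$ is the angle from $\xi_0$ to $\xi_j$ for one orientation of the triangle, and
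\[
J=\frac{\rho_0^{1/2}(\rho_0\rho_1\rho_2)^{1/2}}{2\operatorname{Area}(\rho)}.
\]
Let $d_j=\rho_0+\rho_1+\rho_2-2\rho_j$. The quantity $d=\min_jd_j\le\min_j\rho_j$ measures the distance from collinearity. Heron's formula gives $16\operatorname{Area}^2\ge\rho_{\max}^2\rho_{\min}d$, and so $J\lesssim(K/d)^{1/2}$. Put
\[
a_p(\rho)=\rho^{1/2}\|\hat g_p(\rho,\cdot)\|_{L^\infty_\vartheta},\qquad a_j(\rho)=\rho^{1/2}\|\hat g_j(\rho,\cdot)\|_{L^2_\vartheta}\quad(j\ne p).
\]
The part of \eqref{polar} with $D/2<d\le D$ is then bounded by a constant times
\[
I_D=(K/D)^{1/2}\int_{D/2<d\le D}\delta_0(\Phi-\tau)\,a_0a_1a_2\,d\rho .
\]

\subsection{Estimates on the resonant surface}
We divide the domain according to the longest side. On each piece there are signed variables $\zeta_j=\pm\rho_j$, $j=1,2$, such that
\[
\sigma:=\rho_0-\zeta_1-\zeta_2\quad\text{satisfies}\quad|\sigma|=d .
\]
The signed group velocities are $v_0=c$ and $v_j=2s_j\zeta_j$. For a set $\OO\subset\{D/2<d\le D\}$, let $\mathsf m_0$ be the supremum over $\rho_0$ of $\iint\mathbf 1_{\OO}\,\delta_0(\Phi-\tau)\,d\rho_1d\rho_2$. Define $\mathsf m_1$ and $\mathsf m_2$ in the same way. For any labeling $\{p,j,k\}=\{0,1,2\}$, the Cauchy-Schwarz inequality gives
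\begin{align}
\label{CS1}\int_\OO\delta_0(\Phi-\tau)a_0a_1a_2&\le(\mathsf m_j\mathsf m_k)^{1/2}\|a_p\|_{L^\infty}\|a_j\|_{L^2}\|a_k\|_{L^2},\\
\label{CS2}\int_\OO\delta_0(\Phi-\tau)a_0a_1a_2&\lesssim\big(\mathsf m_p/\inf_\OO|v_p|\big)^{1/2}\|a_0\|_{L^2}\|a_1\|_{L^2}\|a_2\|_{L^2}.
\end{align}
In \eqref{CS2} we separated $a_p$ from $a_ja_k$ and used $|\partial_{\rho_p}\Phi|=|v_p|$. We also have
\begin{equation}\label{meas}
\mathsf m_p\lesssim D/\inf_\OO|v_j-v_k|,\qquad\mathsf m_1+\mathsf m_2\lesssim D^{1/2}.
\end{equation}
Indeed, for fixed $\rho_p$ the map from the other two variables to $(\Phi,\sigma)$ has Jacobian $\pm(v_j-v_k)$, and it is at most two-to-one where this is nonzero. For the second bound, fix $\zeta_2$ and solve $\Phi=\tau$ for $\rho_0$. Then $\sigma$ is a quadratic polynomial in $\zeta_1$ with leading coefficient $\pm1/c$.

The following identities will be used several times. If $s_1=-s_2$, then
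\begin{equation}\label{exch}
|v_1-v_2|=2|\rho_0-\sigma|,\qquad(v_1+v_2)(\rho_0-\sigma)=2(c\rho_0-\Phi).
\end{equation}
If $s_1=s_2=1$, then
\begin{equation}\label{pair}
\begin{split}
(\zeta_1-\zeta_2)^2&=2(c\rho_0-\Phi)-(\rho_0-\sigma)^2,\\
(v_1-c)(v_2-c)&=2(\rho_0-c)^2-c^2+O\big(|\Phi|+\langle K\rangle d\big).
\end{split}
\end{equation}
If $s_1=s_2=-1$, then $\Phi\ge c\rho_0$, so this case does not occur when $|\Phi|\le c_0K$.

\begin{lemma}\label{lemres}
Let $|\tau|\le c_0K$. Then
\begin{equation}\label{res1}
I_D\lesssim\log(2TL)\,\|a_0\|_{L^2}\|a_1\|_{L^2}\|a_2\|_{L^2},
\end{equation}
and for $D\lesssim1$
\begin{equation}\label{res2}
I_D\lesssim\log(2TL)\,D^{1/4}\|a_p\|_{L^\infty}\|a_j\|_{L^2}\|a_k\|_{L^2}.
\end{equation}
If $p\ne0$ and $a_p$ is supported in $[0,c/4]$, then $D^{1/4}$ can be replaced by $D^{1/2}$.
\end{lemma}

\begin{proof}
Let $\OO_*$ be the part of the surface $\Phi=\tau$ where $s_1=s_2=1$, $D\le c_0K$ and $|\rho_0-2c|<c/10$. Let $\OO'$ be the rest. We claim that on $\OO'$
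\begin{equation}\label{Oprime}
\mathsf m_0\lesssim(D/K)\log(2TL),\qquad\text{and}\qquad|v_1-v_2|\gtrsim K\ \text{ if }D\le c_0K.
\end{equation}
If $D>c_0K$, it is enough to note that $\delta_0(\rho_1^2\pm\rho_2^2-\text{const})$ has mass $O(\log(2TL))$ on the set $K\lesssim\rho_1+\rho_2\lesssim L$. If $D\le c_0K$, the first claim follows from the second by \eqref{meas}. For $s_1=-s_2$ the second claim follows from \eqref{exch}. For $s_1=s_2=1$, \eqref{pair} gives
\[
(\zeta_1-\zeta_2)^2=\rho_0(2c-\rho_0)+O\big(c_0(K+K^2)\big).
\]
This excludes $\rho_0\ge2.1c$. For $\rho_0\le1.9c$ it gives $|v_1-v_2|\gtrsim K^{1/2}\gtrsim K$. Thus \eqref{Oprime} holds.

On $\OO_*$ we have $K\sim1$, and the same formula gives $\zeta_1,\zeta_2\ge0.7c$. Hence $v_1,v_2\ge1.4c$, and
\begin{equation}\label{Ostar}
\mathsf m_1+\mathsf m_2\lesssim D,\qquad\mathsf m_0\lesssim D^{1/2}.
\end{equation}
The last bound holds because, for fixed $\rho_0$, the point $(\zeta_1,\zeta_2)$ lies on a circle of radius $\sim1$ and in a strip of width $O(D)$.

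For \eqref{res1}, apply \eqref{CS2} with $\mathsf m_0$ on $\OO'$ and with $\mathsf m_1$ on $\OO_*$. For \eqref{res2} we use \eqref{CS1}. On $\OO_*$ the result follows from \eqref{Ostar}, and this set does not contribute to the last assertion of the lemma.

It remains to consider $\OO'$. If $p=1$, the constant we obtain is
\[
(K/D)^{1/2}(\mathsf m_0\mathsf m_2)^{1/2}\lesssim\log(2TL)\,\mathsf m_2^{1/2}.
\]
Here $\mathsf m_2\lesssim D^{1/2}$ in general. If $\rho_1\le c/4$, then $|v_1-c|\ge c/2$ and $\mathsf m_2\lesssim D$. The case $p=2$ is symmetric. If $p=0$ and $D>c_0K$, \eqref{meas} gives the constant $K^{1/2}\lesssim D^{1/2}$. If $p=0$ and $D\le c_0K$, then at each point one of $|v_1-c|$, $|v_2-c|$ is $\gtrsim K$. After splitting $\OO'$ accordingly, $\mathsf m_1\mathsf m_2\lesssim D^{3/2}/K$, which gives \eqref{res2}.
\end{proof}

\subsection{Proof of Proposition \ref{probil}(a)}
Decompose $V$ into dyadic pieces with $\langle\xi\rangle+|\ell|\sim A$. For a piece of unit size, $\|a_p\|_{L^2}\lesssim A^{1/2}$. Apply an inhomogeneous Littlewood-Paley decomposition to the other two factors, and let $L$ be the largest of $A$ and their frequencies. We show that
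\begin{equation}\label{basic}
|\TT|\lesssim(TL)^{C\eta}A^CL^{-1/4}.
\end{equation}

\smallskip\noindent{\it The case $L\lesssim A$.}
Take $\omega=c_0K$. Use \eqref{high}, and sum \eqref{res1} over $(TL)^{-10}\le D\lesssim L$. In the region $d\le(TL)^{-10}$, bound the time integral by $O(T)$ and integrate $d^{-1/2}$ directly.

\smallskip\noindent{\it The case $L\gg A$, $p\ne0$.}
Here $K\sim L$ and $|\Phi|\sim L^2$. Take $\omega=c_0L^2$. The low modulation term is negligible, and \eqref{high} gains $L^{-1/2}$.

\smallskip\noindent{\it The case $L\gg A$, $p=0$.}
Take $\omega=KL^{1/2}$, so that \eqref{high} gains $L^{-1/4}$. We have $\rho_1\sim\rho_2\sim L\gg K$. Thus $|\Phi|\le\omega$ forces $s_1=-s_2$ and $|\rho_1-\rho_2|\lesssim KL^{-1/2}$, and so $d\sim K$. The Cauchy-Schwarz inequality at fixed $\rho_0$ now gives
\[
|\TT_\tau|\lesssim L^{-1}\|a_0\|_{L^1}\|a_1\|_{L^2}\|a_2\|_{L^2}\lesssim A/L .
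\]

This proves \eqref{basic}. For a sufficiently large absolute constant $n_0$, summation gives (a), even with $n_0-1$ in place of $n_0$. \qed

\smallskip
The room in this summation allows us to remove high frequencies and high angular modes, at the cost of an error $O(T^{C\eta-\theta/5})$.

\begin{convention}
From now on $T$ is large, $A=T^\theta$, all frequencies are $\lesssim A$, and $\psi_p$ contains only modes $|\ell|\lesssim A$. In Proposition \ref{probil}(c) and Proposition \ref{profree} we restrict the modes of $W$ in the same way. All three factors then have modes $\lesssim A$, since the modes add up to zero.
\end{convention}

\subsection{Estimates away from collinear frequencies}
Suppose that $V$ is $R$-localized, with $1\le R\le T$. Angular projections preserve this property. So $g_p$ is obtained from a function $f$, with $\|f\|_{L^2}\lesssim1$ and support in $|x|\le2R$, by applying $m$ and smooth radial frequency cutoffs. We have
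\begin{equation}\label{trace}
\|a_p\|_{L^\infty}\lesssim(AR)^{1/2}.
\end{equation}
This follows from $\int_{|\xi|=\rho}|\hat f|^2\lesssim R\|f\|_{L^2}^2$. To prove the latter, divide the circle into four graphs of bounded slope, and use Plancherel's theorem in one variable and the Cauchy-Schwarz inequality in the other.

For $T^{-1}\le D\le1$ let $\Psi_D=\prod_j(1-\varphi(d_j/D))$. We call \emph{far part} and \emph{near part} the forms obtained by inserting $\Psi_D$ and $1-\Psi_D$. They are supported where $d\ge D$ and $d\le2D$ respectively.

\begin{lemma}\label{lemfar}
Let $\psi_p$ be as above.
\begin{itemize}
\item[(i)] Suppose that all modes are $\lesssim\ell_*$, with $\ell_*\ge1$, and that $R+\ell_*/D\lesssim T^{1-\theta}|v_p|$ on the support of the far part. Then the far part is $O(T^{-10})$.
\item[(ii)] If $R\le A$, the modes $|\ell_j|\ge T^{1/2}$ contribute $O((A/D)^CT^{-\kappa})$ to the far part, where $\kappa>0$ is absolute.
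\end{itemize}
\end{lemma}

\begin{proof}
Expand in angular modes, with $\ell_0+\ell_1+\ell_2=0$. The angular integration produces $e^{\pm i(\ell_j\alpha+\ell_p\alpha')}$, where $\alpha$ and $\alpha'$ are the angles from $\xi_k$ to $\xi_j$ and to $\xi_p$. Where $d\gtrsim D$, each derivative in $\rho$ of $J$, $\Psi_D$, $\alpha$ or $\alpha'$ costs $O(1/D)$. For the angles this follows from the half-angle formula: up to sign and an additive constant, each is $2\arctan e^{\phi}$, where $\phi$ is a linear combination of the $\log d_j$ and $\log(\rho_0+\rho_1+\rho_2)$. Each derivative of $\hat g_p$ costs $O(R+1/D)$, since $\rho_p\ge d$.

For (i), fix $t\sim T$ and integrate by parts repeatedly in $\rho_p$. The phase $t\Phi$ has derivative of size $T|v_p|$, so each step gains $T^{-\theta}$.

For (ii), it suffices to estimate the far part of $\TT_\tau$ uniformly for $|\tau|\lesssim A^2$. Write $x=\rho_j$, $y=\rho_k$, $\ell=\ell_j$, and solve $\Phi=\tau$ for $\rho_p$. We obtain a bilinear form in the radial profiles of $\psi_j$ and $\psi_k$, with kernel $e^{\pm i\ell\alpha(x,y)}\mathfrak a(x,y)$. The amplitude is smooth and supported where $x,y\lesssim A$ and $d\ge D$. The derivatives of $\mathfrak a$ and $\alpha$ up to order three are $O((A/D)^C)$. By the law of cosines,
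\[
\cos\alpha=\Theta:=\frac{P}{2xy},\qquad P=\rho_p^2-x^2-y^2,
\]
and $P$ is a polynomial in $x,y,\tau$. Differentiation gives
\[
\alpha_{xy}=-\frac{Q}{\sin^3\alpha},\qquad
Q=(1-\Theta^2)\Theta_{xy}+\Theta\Theta_x\Theta_y=\Theta_{xy}-\Theta^3\,\partial_x\partial_y\log|P| .
\]
The function $\tilde Q=(xy)^4Q$ is a polynomial of degree at most $12$ in $(x,y)$. We check that its top homogeneous part is nonzero and independent of $\tau$.

If $p=0$, the top part of $P$ is $P_4=c^{-2}(x^2\pm y^2)^2$. The top part of $Q$ is then
\[
\pm\frac{8xy}{(x^2\pm y^2)^2}\Big(\frac{P_4}{2xy}\Big)^3 .
\]
If $p\ne0$, label the variables so that $x=\rho_0$. The top part of $P$ is $-(x^2+\varsigma y^2)$, with $\varsigma=1+s_1s_2\in\{0,2\}$. The top part of $Q$ is then
\[
(1-\varsigma)\,\frac{x^2+\varsigma y^2}{2x^2y^2}.
\]
In both cases $\sup_{[0,1]^2}|\tilde Q|\gtrsim1$, uniformly in $\tau$.

The Brudnyi-Ganzburg inequality \cite{BG} implies that a real polynomial $q$ of degree at most $n$ on a planar convex body $\mathcal B$ satisfies $\sup_{\mathcal B}|q|\le(8|\mathcal B|/|\mathcal B'|)^n\sup_{\mathcal B'}|q|$ for every measurable $\mathcal B'\subset\mathcal B$. Hence, for $0<\gamma<1$, the set where $|\tilde Q|\le2\gamma$ and $x,y\lesssim A$ has measure $O(A^2\gamma^{1/12})$.

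Split the kernel by the cutoff $\varphi(|\tilde Q|/\gamma)$. The first piece has Hilbert-Schmidt norm $O((A/D)^C\gamma^{1/24})$. On the second piece $|\alpha_{xy}|\gtrsim\gamma A^{-8}$. Put $M_1=A/(D\gamma)$, and use a smooth partition into $O(M_1^C)$ squares on each of which this lower bound persists. On one square, the composition of the operator with its adjoint has phase $\ell(\alpha(x,y)-\alpha(x',y))$. One integration by parts in $y$ bounds its kernel by $M_1^C\langle\ell(x-x')\rangle^{-1}$. By Schur's test, the second piece has norm $O(M_1^C|\ell|^{-1/3})$.

Choose $\gamma$ to be a small negative power of $|\ell|$. We then sum in $\ell$ by the Cauchy-Schwarz inequality, and over the $O(A)$ values of $\ell_p$.
\end{proof}

\subsection{Proof of Proposition \ref{probil}(b) and (c)}
In both cases $R\le T^{0.49}$. By Bernstein's inequality, $\|P_{\le T^{-0.495}}f\|_{L^2}\lesssim T^{-0.005}$, so this part of $V$ is handled by (a) if $\theta$ is small. We may thus assume that $\psi_p$ has dyadic frequency $\varrho\gtrsim T^{-0.495}$. Take $\omega=c_0K$.

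\smallskip\noindent{\it High modulations.}
Since $\psi_p$ is free, it is one of the two factors in the product in \eqref{high}. If $p\ne0$, the dispersive estimate gives $\|\psi_p\|_{L^2_tL^\infty_x}\lesssim RT^{-1/2}\le T^{-0.01}$ for $t\sim T$.

If $p=0$, nonstationary phase gives $|\psi_0|\lesssim T^{-10}$ outside a region $|x|\sim T$. Inside that region we use the bound
\begin{equation}\label{bessel}
\int_{t\sim T}\sup_{r\sim T}\|e^{it\Delta}g(r,\cdot)\|_{L^2_\vartheta}^2\,dt\lesssim T^{-1/3}\|g\|_{L^2}^2 .
\end{equation}
It suffices to prove \eqref{bessel} for one angular mode $\ell$, with the supremum replaced by evaluation at $r=r(t)$. The composition of this map with its adjoint has a kernel bounded by a constant times
\[
\frac1{|t-s|}\Big|J_\ell\Big(\frac{r(t)r(s)}{2|t-s|}\Big)\Big|\lesssim T^{-2/3}|t-s|^{-2/3}.
\]
Here we used van der Corput's bound $|J_\ell(x)|\lesssim x^{-1/3}$ for Bessel functions, which is uniform in $\ell$. Schur's test gives \eqref{bessel}. As $\psi_0$ has $O(A)$ modes, we get $\|\psi_0\psi_j\|_{L^2_{t,x}}\lesssim A^{1/2}T^{-1/6}$ for $j=1,2$.

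\smallskip\noindent{\it Low modulations in (b).}
Take $D=T^{-\sqrt\theta}$. By \eqref{res2} and \eqref{trace}, the near part is $O(A^CD^{1/4})$. In the far part $|v_p|\gtrsim D$. So the modes $|\ell_j|<T^{1/2}$ are covered by Lemma \ref{lemfar}(i), and the others by Lemma \ref{lemfar}(ii). The total is $O(T^{-\theta})$ if $\theta$ is small.

\smallskip\noindent{\it Low modulations in (c).}
Suppose first that $p=0$ or $\varrho>c/8$, and take $D=T^{2\theta-1}$. Lemma \ref{lemfar}(i) removes the far part. By \eqref{res2} and \eqref{trace}, the near part is bounded by
\[
A^CD^{1/4}R^{1/2}\lesssim T^{C\theta-0.005}.
\]
If $p\ne0$ and $\varrho\le c/8$, take $D=T^{2\theta-1}/\varrho\lesssim T^{2\theta-0.505}$. Lemma \ref{lemfar}(i) applies again. The improved form of \eqref{res2} bounds the near part by $A^C(DR)^{1/2}\lesssim T^{C\theta-0.0075}$.

The sums over $K$ and $\varrho$ cost only logarithms, and the proof is complete. \qed

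\subsection{Proof of Proposition \ref{profree}}
Now all three factors in $\TT$ are free waves. Let $D=T^{2\theta-1}$. In (a) we remove the far part by Lemma \ref{lemfar}(i) with $p=0$. In (b) we have $K\sim1$, so one input has frequency $\gtrsim1$. After a smooth frequency decomposition we apply the lemma to that input. In the near part, the rapid decay of $\hat\chi$ lets us assume $|\Phi|\le D$. It remains to estimate $I_{D'}$ for $D'\lesssim D$.

\smallskip\noindent{\it Part (a).}
Here $T^{-0.4}\lesssim K\lesssim A$, so $D/K\ll K$. If $s_1=-s_2$, then \eqref{exch} gives $|v_j-c|=\rho_0+O(D+D/K)$ for $j=1,2$. If $s_1=s_2=1$, we use $|\rho_0-c|\ge3c/4$ on the support of $1-\Pi$. Then \eqref{pair} gives $(v_1-c)(v_2-c)\gtrsim1$. In both cases $|v_j-c|\gtrsim KA^{-2}$ for $j=1,2$. By \eqref{CS1}, \eqref{meas} and \eqref{trace},
\[
\sum_{D'\lesssim D}I_{D'}\lesssim A^C(DT^{0.59}/K)^{1/2}\lesssim T^{C\theta-0.005}.
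\]

\smallskip\noindent{\it Part (b).}
On the support of $\Pi$ we have $c/8\le\rho_0\le15c/8$. Hence $|v_1-v_2|\gtrsim1$ by \eqref{exch} and \eqref{pair}. At each point there is therefore $p\in\{1,2\}$ with $|v_p-c|\gtrsim1$, and we split the domain accordingly. Both inputs satisfy \eqref{trace} with $R=T^{0.9}$. Thus \eqref{CS1} and \eqref{meas} give
\[
\sum_{D'\lesssim D}I_{D'}\lesssim A^C(DT^{0.9})^{1/2}\lesssim T^{C\theta-0.05}.
\]
Both bounds suffice when $\theta$ is small. \qed

\section{Estimates for the nonlinearity}
We now prove Proposition \ref{promain}. All inputs have $\ZZ$ norm at most $1$, and we use the notation of Lemma \ref{lemstruct} for each of them. By the \emph{interior} and \emph{exterior parts} of a profile at radius $R$ we mean its products with $\varphi(|x|/R)$ and $1-\varphi(|x|/R)$. These cutoffs are bounded on $\HH^N$ uniformly for $R\ge1$.

\subsection{Estimates for the cubic terms}
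Define $r$ by $2/r+1/3=1-\eta$, and let $\|\cdot\|_*$ be the norm of $L^r_tL^6_x\cap L^3_tL^6_x$ on $I_T$. By \eqref{Yemb} and H\"older's inequality,
\begin{equation}\label{cubic}
\|\mathsf C(V_1,V_2,W)\|_{Y_T}\lesssim T^\eta\|V_1\|_*\|V_2\|_*\|W\|_{L^3_tL^6_x},
\end{equation}
for any order of the inputs. The Strichartz and Sobolev inequalities give $\|W\|_{L^3_tL^6_x}\lesssim\|W\|_{X_T}$ and $\|V\|_*\lesssim\|V\|_{X_T^1}$.

An $R$-localized free Schr\"odinger wave of unit $L^2$ norm is $O((R/t)^{2/3})$ in $L^6$. For $R=T^{0.49}$, its $\|\cdot\|_*$ norm is therefore $O(T^{-1/150})$. Split $g^z$ at this radius, and interpolate \eqref{cur} and \eqref{tails} with the bound in $X_T^N$. We obtain
\begin{equation}\label{star}
\|z\|_*\lesssim T^{-5\delta},\qquad\|\Gamma^az\|_*\lesssim T^{-\delta}\quad(|a|\le N/2).
\end{equation}
In particular the cubic terms are $O(T^{\eta-15\delta})$ in $Y_T$. By \eqref{Yemb}, this suffices for the second, third and fourth terms of \eqref{norm}.

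\subsection{Highest order and weighted estimates}

\begin{lemma}\label{lemlin}
Let $V,V_1,V_2$ be components of functions $\Gamma^aU$ with $|a|\le N/2$ and $\|U\|_{\ZZ}\le1$. Then, for any order of the inputs,
\[
\|B(V,W)\|_{Y_T}+\|\mathsf C(V_1,V_2,W)\|_{Y_T}\lesssim T^{-2\nu}\|W\|_{X_T}.
\]
\end{lemma}

\begin{proof}
The cubic bound follows from \eqref{cubic} and \eqref{star}. For bounded $T$ the quadratic bound is Proposition \ref{probil}(a). For large $T$, let $U_{\rm in}$ be the free wave whose profile is the interior part of $g$ at radius $T^\theta$. Then $\Gamma^aU_{\rm in}$ is $T^\theta$-localized, and Proposition \ref{probil}(b) applies to it.

The difference $U-U_{\rm in}$ is $O(T^{-10\theta\delta'})$ in $X_T$ and $O(1)$ in $X_T^N$. Since $|a|+n_0\le3N/4$, interpolation gives
\[
\|\Gamma^a(U-U_{\rm in})\|_{X_T^{n_0}}\lesssim T^{-2.4\theta\delta}.
\]
Proposition \ref{probil}(a) concludes the proof.
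\end{proof}

\noindent{\it The first term of \eqref{norm}.}
When at most $N$ vector fields fall on a nonlinear term, at most one input receives more than $N/2$ of them. We take an input of highest order as $W$ in Lemma \ref{lemlin}, and obtain the bound $T^{-2\nu}$ in $Y_T^N$.

\smallskip\noindent{\it The last term of \eqref{norm}.}
Write a nonlinear term as $\mathfrak m(D)\Xi$, where $\mathfrak m$ is $m$ or $|\xi|^{1/2}m$, and $\Xi$ is the product in square brackets in \eqref{B1}--\eqref{C}. By Sobolev's embedding $\|\Xi(t)\|_{L^1\cap L^2}\lesssim1$. So this term of the norm is $O(T^{-\delta/4})$.

\smallskip\noindent{\it The weighted term of \eqref{norm}.}
Let $|h|\le T^{-1-\delta}$. We have
\[
(E_h-1)\mathfrak m(D)\Xi=\mathfrak m(D)(E_h-1)\Xi+\big(\mathfrak m(D-h)-\mathfrak m(D)\big)E_h\Xi .
\]
The symbol in the second summand is $O(q_h+|h|)$. By \eqref{Yemb}, \eqref{qh} and \eqref{hT}, the $Y_T$ norm of that summand is bounded by a constant times
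\[
T|h|^{1-\delta/4}\le T^{-\delta/4}(T^{1+\delta}|h|)^{1/4}.
\]
In the first summand we let $E_h-1$ act on a flexural factor, and write
\[
(E_h-1)m(D)z^\pm=m(D-h)(E_h-1)z^\pm+\big(m(D-h)-m(D)\big)z^\pm .
\]
By \eqref{Eh}, used with $\pm h$, this equals $W^\pm$ with $\|W\|_{X_T}\lesssim(T^{1+\delta}|h|)^{1/4}$. Lemma \ref{lemlin} gives the required bound.

\subsection{Decay estimates for the quadratic terms}
It remains to prove
\begin{equation}\label{goal}
T^{10\delta}\|B\|_{Y_T}+T^{11\delta}\|F_T[B^z]\|_{L^2}+T^{13\delta}\|\Pi F_T[B^b]\|_{L^2}\lesssim T^{-\nu}.
\end{equation}
We may assume that $T$ is large, and we identify free waves with their profiles. Say that a function has \emph{order $s$} if it is $O(T^{-0.998\,s\delta})$ in $X_T^{n_0}$. Since $N\ge1000\,n_0$, Lemma \ref{lemstruct} and interpolation show the following:
\begin{itemize}
\item $U_T$ has order $10$, and $P_{\le T^{-0.4}}g^b$ has order $5.9$;
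\item for $0<a\le0.9$, the exterior parts at radius $T^a$ of $g^z$, $g^b$ and $\Pi g^b$ have orders $11a$, $10a$ and $13a$.
\end{itemize}
By Proposition \ref{probil}(a), inputs of orders $s$ and $s'$ contribute $O(T^{-n\delta-\nu})$ in $Y_T$ whenever
\begin{equation}\label{rule}
s+s'\ge n+\tfrac14,\qquad n\le13 .
\end{equation}

Terms covered by Proposition \ref{probil}(c) or Proposition \ref{profree} are $O(T^{-\theta/10})=O(T^{-1000\delta})$, and can be discarded. In particular, we can always discard the interior part of a free input at radius $T^{0.49}$. We may therefore count $g^z$, $g^b$ and $\Pi g^b$ as having orders $5.39$, $4.9$ and $6.37$.

A term with an input $U_T$ has $s+s'\ge10+4.9$, which suffices for all of \eqref{goal}. So we may assume that both inputs are free.

\smallskip\noindent{\it Estimate for $\|B\|_{Y_T}$.}
We have $s+s'\ge4.9+5.39=10.29$, and \eqref{rule} holds with $n=10$.

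\smallskip\noindent{\it Estimate for $\Pi F_T[B^b]$.}
Split both flexural inputs at radius $T^{0.9}$. The product of the interior parts is covered by Proposition \ref{profree}(b). In each remaining term one input has order $9.9$. After discarding its interior part at radius $T^{0.49}$, the other input has order $5.39$. Thus \eqref{rule} holds with $n=13$.

\smallskip\noindent{\it Estimate for $F_T[B^z]$.}
The flexural input has order $5.39$. We write the in-plane input as
\[
g^b=\Pi g^b+P_{\le T^{-0.4}}g^b+P_{>T^{-0.4}}(1-\Pi)g^b .
\]
The first two summands have orders $6.37$ and $5.9$. In the third, split $g^b$ at radius $T^{0.59}$. The interior part is covered by Proposition \ref{profree}(a), and the exterior part has order $5.9$. In all remaining cases $s+s'\ge11.29$, so \eqref{rule} holds with $n=11$.

This proves \eqref{goal}, and with it Proposition \ref{promain}. \qed

\begin{thebibliography}{99}

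\bibitem{BPSW} T. Beck, F. Pusateri, P. Sosoe and P. Wong, On global solutions of a Zakharov type system, \emph{Nonlinearity} 28 (2015).

\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, On the 2D Zakharov system with $L^2$ Schr\"odinger data, \emph{Nonlinearity} 22 (2009).

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, \emph{Geom. Funct. Anal.} 3 (1993).

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR-Izv.} 7 (1973).

\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, 2010.

\bibitem{DIP} Y. Deng, A. Ionescu and B. Pausader, The Euler-Maxwell system for electrons: global solutions in 2D, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{DIPP} Y. Deng, A. Ionescu, B. Pausader and F. Pusateri, Global solutions of the gravity-capillary water-wave system in three dimensions, \emph{Acta Math.} 219 (2017).

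\bibitem{DGL} S. Dong, Z. Guo and K. Li, Scattering for the Klein-Gordon-Zakharov system in two dimensions, arXiv:2508.07154.

\bibitem{Ge} P. Germain, Global existence for coupled Klein-Gordon equations with different speeds, \emph{Ann. Inst. Fourier} 61 (2011).

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, Global solutions for 3D quadratic Schr\"odinger equations, \emph{Int. Math. Res. Not.} (2009).

\bibitem{GV} J. Ginibre and G. Velo, Scattering theory for the Zakharov system, \emph{Hokkaido Math. J.} 35 (2006).

\bibitem{GLNW} Z. Guo, S. Lee, K. Nakanishi and C. Wang, Generalized Strichartz estimates and scattering for 3D Zakharov system, \emph{Comm. Math. Phys.} 331 (2014).

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering theory for the Gross-Pitaevskii equation in three dimensions, \emph{Commun. Contemp. Math.} 11 (2009).

\bibitem{HPS} Z. Hani, F. Pusateri and J. Shatah, Scattering for the Zakharov system in 3 dimensions, \emph{Comm. Math. Phys.} 322 (2013).

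\bibitem{KL} H. Koch and I. Lasiecka, Hadamard well-posedness of weak solutions in nonlinear dynamic elasticity: full von Karman systems, in \emph{Evolution Equations, Semigroups and Functional Analysis}, Birkh\"auser, 2002.

\bibitem{LL} J. Lagnese and J.-L. Lions, \emph{Modelling, Analysis and Control of Thin Plates}, Masson, 1988.

\bibitem{La1} I. Lasiecka, Weak, classical and intermediate solutions to full von Karman system of dynamic nonlinear elasticity, \emph{Appl. Anal.} 68 (1998).

\bibitem{La2} I. Lasiecka, Uniform stabilizability of a full von Karman system with nonlinear boundary feedback, \emph{SIAM J. Control Optim.} 36 (1998).

\bibitem{LMM} I. Lasiecka, T. F. Ma and R. N. Monteiro, Global smooth attractors for dynamics of thermal shallow shells without vertical dissipation, \emph{Trans. Amer. Math. Soc.} 371 (2019).

\bibitem{PT} J.-P. Puel and M. Tucsnak, Global existence for the full von K\'arm\'an system, \emph{Appl. Math. Optim.} 34 (1996).

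\bibitem{Se} V. I. Sedenko, Uniqueness of the generalized solution of an initial-boundary value problem in the nonlinear theory of oscillations of shallow shells, \emph{Dokl. Akad. Nauk SSSR} 316 (1991).

\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS 106, Amer. Math. Soc., 2006.

\bibitem{TT} D. Tataru and M. Tucsnak, On the Cauchy problem for the full von K\'arm\'an system, \emph{NoDEA Nonlinear Differential Equations Appl.} 4 (1997).

\bibitem{You} C. You, Long-time behavior for a quadratic beam equation in three dimensions, arXiv:2612.50447.

\end{thebibliography}

\end{document}
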